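\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}

\title{Telling Experts from Quacks under Arbitrary Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A privately informed judge hears an expert and a quack and tries to pick the expert. Each speaker wants to be picked. H\"orner and Onuchic (2026) prove that the expert is truthful in the judge's best equilibrium when the quack's signal is a regular garbling of the expert's. We show that the signals need not be ordered. For every joint distribution of the three signals, the expert's incentive constraint follows from those of the other two players, and every truthful equilibrium is optimal among all mechanisms. Approximate truthful equilibria always exist. Exact ones exist under a condition that covers independent noisy signals, exactly shared information, and a quack who knows what the judge knows. Some condition is needed: without regularity, the H\"orner--Onuchic theorem is false. If selection rules may be universally measurable, existence for all information structures is independent of the ZFC axioms.
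\end{abstract}

\section{Introduction}

This paper is about a judge who must tell an expert from a quack. The two speakers send cheap-talk messages, the judge compares them with her own information, and she selects one speaker. Each speaker cares only about being selected. We ask two questions about this game. What must be true of the players' information for the expert to be willing to reveal what he knows? And when does an equilibrium give the judge everything she could obtain by committing to a mechanism?

H\"orner and Onuchic (2026), henceforth HO, introduced the game. Their Theorem 1 shows, in a uniform benchmark, that a truthful equilibrium exists and that no mechanism serves the judge better. Their Theorem 2 and Proposition 7 extend both conclusions under three assumptions. The quack's signal is a garbling of the expert's, conditionally independent of the judge's signal. The judge's signal has a density. And the garbling is \emph{regular}: the quack's posterior is continuous in total variation. HO regard the first assumption as substantive, and note that their argument does not cover speakers with independent noisy signals of the state.

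Our main result, Theorem \ref{thm:main}, allows any joint distribution of the three signals. Fix the expert at truthful reporting, so that the judge and the quack play a zero-sum game. We show that (1) this game has a value, and each of its saddle points is an equilibrium of the three-player game; (2) the judge's value is the supremum of her payoffs over all mechanisms; and (3) approximate truthful equilibria exist. None of these statements uses any of the three assumptions. An exact truthful equilibrium exists under one condition, which we call \emph{tameness}. It holds in every environment covered by HO, and whenever the quack's signal has a conditional density.

The reason for truth-telling is short. Any lie that the expert could tell, the judge could tell on his behalf, by rewriting his message before she acts on it. Since she does not know who is speaking, she would also be rewriting the quack's message. That cannot help the quack, whose message was already optimal. So a profitable lie for the expert would give the judge a profitable deviation.

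Section \ref{sec:beyond} asks whether tameness can be dropped as well. Theorem \ref{thm:sharp} shows that it cannot. There is an environment that meets all of HO's assumptions except regularity, in which there is no truthful equilibrium and no optimal mechanism. The obstacle is measurability. If the judge may use universally measurable rules, the unrestricted existence theorem holds under the continuum hypothesis, but it is not provable from the usual axioms. The loss to the judge is nevertheless arbitrarily small: when her signal has a density, exact equilibria approach her commitment payoff (Proposition \ref{pr:finite}).

Section \ref{sec:app} discusses applications. The longer proofs are in the appendix.

\subsection{Related Literature}

The closest work is HO, whose results are, to our knowledge, the most general available for this game. From them we take the model, the auxiliary zero-sum game, the argument that bounds the payoff of a mechanism, and the device of punishing a null set of reports. They also describe the equilibrium strategies in specific environments, which we do not attempt. Their game differs from the reputational cheap talk of Ottaviani and S\o rensen (2006), where truth-telling generically fails, in that the receiver makes a choice. Our result shows that this contrast does not depend on how the speakers' signals are ranked.

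Commitment is known to have no value in several models with evidence, including Glazer and Rubinstein (2004) and Ben-Porath, Dekel and Lipman (2019). Kattwinkel \textit{et al.}\ (2022) study mechanisms for two agents with opposed interests. In our game, the expert and the judge form a team facing a single adversary, as in von Stengel and Koller (1997). The proof of Proposition \ref{pr:finite} adapts their argument that team-maxmin strategies are part of an equilibrium.

The judge's problem is also a test between two composite hypotheses. Our proof that the value exists is a standard minimax argument; see Mertens, Sorin and Zamir (2015) and, for tests, Larsson, Ramdas and Ruf (2026). The latter suspect that a minimax test may fail to exist when the hypotheses have no dominating measure. Theorem \ref{thm:sharp} confirms this for Borel tests, even with convex and weakly compact hypotheses.

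Simon (2003) and Hellman (2014) construct non-zero-sum Bayesian games without measurable equilibria. Our counterexample is zero-sum, and it relies on the judge observing a continuum of reports. Its combinatorial core is a variant of the graph $G_0$ of Kechris, Solecki and Todorcevic (1999).\footnote{A similar gap between ordinary and Borel solutions arises for fractional matchings, in unpublished work of Bernshteyn and Weilacher; see Murray (2025).} We use medial limits to handle mutually singular measures, as in Nutz (2012).

\section{Environment}\label{sec:model}

Speaker $i\in\{1,2\}$ is the quack with probability $q_i>0$, where $q_1+q_2=1$, and the other speaker is the expert. The speakers observe this assignment and the judge does not. The expert observes $\theta\in\Theta$, the quack observes $t\in T$, and the judge observes $s\in S$. The three spaces are standard Borel. The \emph{information structure} is the law $\pi$ of $(\theta,t,s)$, which is independent of the assignment and otherwise arbitrary. Write $\Gamma$ for the law of $\theta$, $\lambda$ for that of $t$, $P$ for that of $(\theta,s)$, and $P_t$ for the conditional law of $(\theta,s)$ given $t$.

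Speakers 1 and 2 simultaneously send reports $a$ and $b$ in $\Theta$. Speaker $i$ uses a Borel kernel $\sigma_i(\cdot\mid\theta)$ when he is the expert and a Borel kernel $F_i(\cdot\mid t)$ when he is the quack. The judge uses a Borel \emph{selection rule} $\phi(a,b,s)\in[0,1]$, the probability of selecting speaker 1. She selects the quack with probability
\[
W(\sigma,F,\phi)=A(F_1,\sigma_2)+B(\sigma_1,F_2),
\]
where, suppressing the dependence on $\phi$,
\begin{align*}
A(F_1,\sigma_2)&=q_1\int\phi(a,b,s)\,F_1(\de a\mid t)\,\sigma_2(\de b\mid\theta)\de\pi,\\
B(\sigma_1,F_2)&=q_2\int(1-\phi(a,b,s))\,\sigma_1(\de a\mid\theta)\,F_2(\de b\mid t)\de\pi.
\end{align*}
The quack maximizes $W$, while the judge and the expert both minimize it. A profile $(\sigma,F,\phi)$ is an \emph{$\eta$-equilibrium} if none of the three can gain more than $\eta$ by deviating, and an \emph{equilibrium} if $\eta=0$.\footnote{An equilibrium is perfect Bayesian in the sense of HO's Theorem 2. By measurable selection (Bertsekas and Shreve, 1978, Proposition 7.50), each speaker's report is optimal at almost every signal. The judge's choice is optimal outside a null set of observations, on which we may give her the belief $1/2$.} It is \emph{truthful} if $\sigma=\id$, meaning that each expert reports $\theta$.

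Following HO, the \emph{truth-telling game} is the zero-sum game with payoff
\[
U(F,\phi):=W(\id,F,\phi)=\sum_{i=1}^2q_i\iint Q_i^\phi(m\mid t)\,F_i(\de m\mid t)\,\lambda(\de t),
\]
where
\[
Q_1^\phi(a\mid t)=\int\phi(a,b,s)P_t(\de b,\de s),\qquad
Q_2^\phi(b\mid t)=\int(1-\phi(a,b,s))P_t(\de a,\de s).
\]

A \emph{mechanism} consists of standard Borel sets $R_1,R_2$ of plans for the speakers and a Borel probability $\Psi(r_1,r_2,s)$ of selecting speaker 1. In its equilibria, only the speakers must optimize. This is the strategic form of a protocol that may have many rounds, a mediator, or questions that depend on $s$. It includes protocols without commitment, once the judge's equilibrium strategy is held fixed.

\paragraph{Tame Information.} Given real Borel functions $f$ on $\Theta$ and $g$ on $S$, let $P^{x,y}$ be a regular conditional law of $(\theta,s)$ given $f(\theta)=x$ and $g(s)=y$. Call $(x,y)$ \emph{proper} if $P^{x,y}$ assigns probability one to these two equalities. Almost every value is proper. The information structure is \emph{tame} if these objects can be chosen so that, for $\lambda$-almost every $t$,
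\begin{equation}\label{eq:tame}
P_t\ll P+P^{x,y}\qquad\text{for some proper }(x,y)\text{, which may depend on }t.
\end{equation}
Thus the quack may hold one exact guess about fixed features of the other players' signals, and any amount of noisy information besides. Here are three examples.

\begin{enumerate}
\item \textbf{Noisy signals.} If $t$ has a conditional density given $(\theta,s)$, relative to some $\sigma$-finite measure, then $P_t\ll P$ by Bayes' rule, and $f,g$ can be constant. This covers $\theta=\omega+\epsilon_E$, $t=\omega+\epsilon_Q$, $s=\omega+\epsilon_J$, with any state $\omega$ in $\R^d$ and independent errors, provided $\epsilon_Q$ has a density. The precisions may be ranked in any order.

\item \textbf{Shared information.} The quack observes $f(\theta)$ and $g(s)$, possibly along with a signal as in the first example. Then $P_t\ll P^{x,y}$ at the observed values. He may, for instance, know one coordinate of $\theta$, or all of $s$.

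\item \textbf{Truth or noise.} The signal $t$ equals $\theta$ with probability $r$, and is otherwise an independent draw from $\Gamma$. Then $P_t=rP(\cdot\mid\theta=t)+(1-r)P$. Take $f$ injective and $g$ constant.
\end{enumerate}

HO show in their Appendix C.1.1 that, under regularity, the quack's posterior on $\theta$ is absolutely continuous with respect to $\Gamma$. With their conditional independence, this gives $P_t\ll P$, so their environments are tame. The second and third examples can violate regularity even when $t$ is a garbling of $\theta$.

\subsection{Main Result}

\begin{theorem}\label{thm:main}
For every information structure, the truth-telling game has a value $v$, and the following hold.
\begin{enumerate}[(i)]
\item The profile $(\id,F,\phi)$ is an equilibrium if and only if $(F,\phi)$ is a saddle point of the truth-telling game. The judge's payoff is then $1-v$.
\item The supremum of the judge's payoff over all equilibria of all mechanisms is $1-v$.
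\item For every $\eta>0$, some truthful $\eta$-equilibrium gives the judge at least $1-v-\eta$. If the information structure is tame, a truthful equilibrium exists.
\end{enumerate}
\end{theorem}

The proof has three steps. We first show that the expert's incentive constraint is redundant, then solve the truth-telling game, and finally compare its value with what mechanisms achieve.

\subsubsection{Expert Incentives}

\begin{lemma}\label{lem:expert}
Suppose that at $(F,\phi)$ the judge can gain at most $\eta_J$, and the quack at most $\eta_Q$, by deviating in the truth-telling game. Then the expert can gain at most $2\eta_J+\eta_Q$ by deviating from truthful reporting.
\end{lemma}

\begin{proof}
Fix a deviation $\sigma$. Let $\phi^i$ be the rule that first passes speaker $i$'s report through $\sigma_i$:
\[
\phi^1(a,b,s)=\int\phi(a',b,s)\sigma_1(\de a'\mid a),\qquad
\phi^2(a,b,s)=\int\phi(a,b',s)\sigma_2(\de b'\mid b).
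\]
Let $F_i\sigma_i$ be the quack strategy that draws a report from $F_i$ and passes it through $\sigma_i$. Then
\begin{align*}
U(F,\phi^1)&=A(F_1\sigma_1,\id)+B(\sigma_1,F_2),\\
U(F,\phi^2)&=A(F_1,\sigma_2)+B(\id,F_2\sigma_2),
\end{align*}
with $A$ and $B$ evaluated at $\phi$. Adding the two lines, and writing $F\sigma=(F_1\sigma_1,F_2\sigma_2)$, gives
\begin{equation}\label{eq:identity}
W(\sigma,F,\phi)=U(F,\phi^1)+U(F,\phi^2)-U(F\sigma,\phi).
\end{equation}
By hypothesis, $U(F,\phi^i)\ge U(F,\phi)-\eta_J$ and $U(F\sigma,\phi)\le U(F,\phi)+\eta_Q$. Hence $W(\sigma,F,\phi)\ge U(F,\phi)-2\eta_J-\eta_Q$.
\end{proof}

Taking $\eta_J=\eta_Q=0$ shows that every saddle point is a truthful equilibrium. The converse holds by definition, which proves part (i). The argument never compares the speakers' information. It uses only the fact that the judge can apply to a report whatever the expert can apply to his signal.

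\subsubsection{Existence}

\begin{lemma}\label{lem:value}
There are a number $v$, a quack strategy $F^*$, and selection rules $\phi_n$ such that $U(F^*,\phi)\ge v$ for every $\phi$, and $\sup_FU(F,\phi_n)\to v$.
\end{lemma}

So the value exists and the quack has an optimal strategy. Put $\delta_n=\sup_FU(F,\phi_n)-v$. At $(\id,F^*,\phi_n)$, the error probability lies in $[v,v+\delta_n]$, and neither the judge nor the quack can gain more than $\delta_n$. By Lemma \ref{lem:expert}, this profile is a $3\delta_n$-equilibrium.

Call a rule \emph{optimal} if $\sup_FU(F,\phi)\le v$. An optimal rule forms a saddle point with $F^*$, and the rule in any saddle point is optimal. A truthful equilibrium therefore exists exactly when an optimal rule does. The next lemma completes part (iii).

\begin{lemma}\label{lem:tame}
If the information structure is tame, the judge has an optimal rule.
\end{lemma}

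The difficulty is that the quack can generate uncountably many mutually singular distributions of observations. A limit of the rules $\phi_n$ taken under one of them says nothing about the others. Under tameness, two rounds of averaging suffice. The first produces a limit that handles the quack's noisy information. The second is carried out separately for each value of $(f(a),f(b),g(s))$. It handles his exact guess without disturbing the first limit.

\subsubsection{Best Equilibrium for the Judge}\label{sec:best}

The upper bound in part (ii) follows HO's Proposition 7. Consider an equilibrium of a mechanism, with error probability $e$, in which expert $i$ draws his plan from $\sigma_i(\cdot\mid\theta)$. Define
\[
\phi(a,b,s)=\iint\Psi(r_1,r_2,s)\,\sigma_1(\de r_1\mid a)\,\sigma_2(\de r_2\mid b).
\]
The quack can draw a fictitious signal from any $F_i$ and then behave as an expert with that signal. This earns him $U(F,\phi)$, so
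\begin{equation}\label{eq:bound}
e\ge\sup_FU(F,\phi)\ge v.
\end{equation}

Conversely, let the judge commit to $\phi_n$. The resulting game between the speakers has an equilibrium $(\sigma,F)$, as shown in Appendix \ref{app:value}. Since the expert could report truthfully, $W(\sigma,F,\phi_n)\le U(F,\phi_n)\le v+\delta_n$. This proves part (ii), and with it the theorem.

\section{Beyond Tame Information}\label{sec:beyond}

Tameness enters Theorem \ref{thm:main} only through exact existence. We now show that this conclusion fails without some restriction. Call an information structure \emph{nested} if $t$ and $s$ are independent conditional on $\theta$, as in HO.

\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}[(i)]
\item Let $q_1=q_2=1/2$. There is a nested information structure with countable $S$ in which no truthful equilibrium exists, and no equilibrium of any mechanism gives the judge $1-v$.
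\item Suppose that selection rules need only be universally measurable. The assertion that every information structure has a truthful equilibrium is then true under the continuum hypothesis. If ZFC is consistent, the assertion can be neither proved nor refuted in ZFC.
\end{enumerate}
\end{theorem}

The example in part (i) belongs to the reduced model of HO's Section 4. Its spaces $\Theta$ and $T$ are Borel isomorphic to $\R$. Replacing each value of $s$ by a uniform draw from its own unit interval gives the judge's signal a density, and averaging a rule over this draw changes no payoff. Regularity can thus be weakened in HO's Theorem 2, but not deleted.\footnote{The laws of $(a,b,s)$ that the quack can generate under the two assignments form two convex, weakly compact sets, by Appendix \ref{app:value}. The sum of the worst-case errors of a test $\phi$ between them is $2\sup_FU(F,\phi)$. In the example, no Borel test minimizes this sum.}

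The example works as follows. Some reports are infinite ternary sequences, and the judge must break ties between pairs of them. The quack can narrow the expert's sequence down to three candidates, which differ in one coordinate. To deter him, the tie-breaking probability must average at most $1/3$ on certain triples of nearby points, and at least $2/3$ on others. The requirements involving any finite set of coordinates can be met. But both kinds of triples occur in every neighborhood, and a Baire category argument shows that no Borel rule meets them all.

In this example, the commitment payoff can still be approached by exact equilibria, in which the expert gives a coarse account of his signal.

\begin{proposition}\label{pr:finite}
Suppose that $s$ has a conditional density given $(\theta,t)$, relative to some $\sigma$-finite measure. For every $\eta>0$, there is an equilibrium that uses finitely many reports and gives the judge at least $1-v-\eta$.
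\end{proposition}

In HO's model without regularity, therefore, the supremum of the judge's equilibrium payoffs still equals her commitment value. What can fail is the existence of a best equilibrium.

\section{Applications}\label{sec:app}

\paragraph{AI Evaluation.} HO interpret the speakers as a grounded and an ungrounded chatbot, and the judge as a human evaluator. Nesting then requires that the ungrounded system know nothing about the answer, or about the evaluator, beyond what its rival knows. Systems trained on different data need not satisfy this. Theorem \ref{thm:main} allows each system its own noisy knowledge, and allows both to see the same query.

\paragraph{Media Competition.} An outlet that knows little about the facts may know a great deal about its audience. Theorem \ref{thm:main} shows that such knowledge does not give the informed outlet a reason to misreport. It can, however, destroy the audience's ability to identify that outlet. If $t=s$, the quack can draw his report from the conditional law of $\theta$ given $s$. The judge's observations then have the same law under both assignments, so $v=\min\{q_1,q_2\}$, however accurate her signal is.

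\section{Concluding Remarks}

Truth-telling in this game comes from the common interest of the expert and the judge. Assumptions on information matter only for whether the judge's value is attained. Tameness is sufficient for this, but we have not characterized the information structures for which it is attained.

Identity \eqref{eq:identity} also uses the fact that there are two speakers. With three or more who all know the expert's identity, the judge can ask each to name him and follow the majority, and naming him correctly is an equilibrium. If each speaker knows only his own role, rewriting one report can shift the judge's choice among the others, and our argument no longer applies. We leave that case open.

\section*{References}
{\setlength{\parindent}{0pt}\setlength{\parskip}{0.4em}

\textbf{Beiglb\"ock, M., W. Schachermayer, and B. Veliyev} (2012). ``A Short Proof of the Doob--Meyer Theorem,'' \textit{Stochastic Processes and their Applications}, \textbf{122}, 1204--1209.

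\textbf{Ben-Porath, E., E. Dekel, and B. L. Lipman} (2019). ``Mechanisms with Evidence: Commitment and Robustness,'' \textit{Econometrica}, \textbf{87}, 529--566.

\textbf{Bertsekas, D. P., and S. E. Shreve} (1978). \textit{Stochastic Optimal Control: The Discrete-Time Case}. Academic Press.

\textbf{Glazer, J., and A. Rubinstein} (2004). ``On Optimal Rules of Persuasion,'' \textit{Econometrica}, \textbf{72}, 1715--1736.

\textbf{Hellman, Z.} (2014). ``A Game with No Bayesian Approximate Equilibria,'' \textit{Journal of Economic Theory}, \textbf{153}, 138--151.

\textbf{H\"orner, J., and P. Onuchic} (2026). ``Separating the Wheat from the Chaff,'' arXiv:2601.00653, version of November 2026.

\textbf{Kattwinkel, D., A. Niemeyer, J. Preusser, and A. Winter} (2022). ``Eliciting Information from Opposing Factions,'' arXiv:2205.10910.

\textbf{Kechris, A. S., S. Solecki, and S. Todorcevic} (1999). ``Borel Chromatic Numbers,'' \textit{Advances in Mathematics}, \textbf{141}, 1--44.

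\textbf{Larson, P. B.} (2009). ``The Filter Dichotomy and Medial Limits,'' \textit{Journal of Mathematical Logic}, \textbf{9}, 159--165.

\textbf{Larsson, M., A. Ramdas, and J. Ruf} (2026). ``A Complete Characterization of Testable Hypotheses,'' arXiv:2601.05217.

\textbf{Mertens, J.-F., S. Sorin, and S. Zamir} (2015). \textit{Repeated Games}. Cambridge University Press.

\textbf{Meyer, P.-A.} (1973). ``Limites m\'ediales, d'apr\`es Mokobodzki,'' \textit{S\'eminaire de Probabilit\'es VII}, Lecture Notes in Mathematics, \textbf{321}, 198--204.

\textbf{Murray, S.} (2025). ``Borel Fractional Perfect Matchings in Quasi-Transitive Amenable Graphs,'' arXiv:2501.07352.

\textbf{Nutz, M.} (2012). ``Pathwise Construction of Stochastic Integrals,'' arXiv:1108.2981.

\textbf{Ottaviani, M., and P. S\o rensen} (2006). ``Reputational Cheap Talk,'' \textit{The RAND Journal of Economics}, \textbf{37}, 155--175.

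\textbf{Simon, R. S.} (2003). ``Games of Incomplete Information, Ergodic Theory, and the Measurability of Equilibria,'' \textit{Israel Journal of Mathematics}, \textbf{138}, 73--92.

\textbf{Sion, M.} (1958). ``On General Minimax Theorems,'' \textit{Pacific Journal of Mathematics}, \textbf{8}, 171--176.

\textbf{von Stengel, B., and D. Koller} (1997). ``Team-Maxmin Equilibria,'' \textit{Games and Economic Behavior}, \textbf{21}, 309--321.

}

\appendix

\section{Existence Proofs}

We use Sion's (1958) theorem in the following form. Let $K$ and $C$ be convex subsets of topological vector spaces, with $K$ compact. If a bounded payoff on $K\times C$ is affine and continuous in each argument separately, then $\max_K\inf_C=\inf_C\max_K$.

\subsection{Proof of Lemma \ref{lem:value}}\label{app:value}

The game depends only on the Borel structure of $\Theta$, $T$ and $S$. By the Borel isomorphism theorem, we may take all three to be compact metric spaces. Identify $F_i$ with the law $\lambda(\de t)F_i(\de m\mid t)$. The laws on $T\times\Theta$ with marginal $\lambda$ form a convex, weakly compact set.

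On this set, the integral of $k(t,m)$ is continuous whenever $k$ is bounded, Borel in $t$ and continuous in $m$. Indeed, $t\mapsto k(t,\cdot)$ is a bounded Borel map into the separable Banach space $C(\Theta)$, so it is an $L^1(\lambda)$ limit of continuous maps. Because the marginal is fixed, the corresponding integrals converge uniformly on the set.

If $\phi$ is continuous, this applies to $k=Q_i^\phi$, so $U(\cdot,\phi)$ is continuous. Let $\mathcal C$ be the set of continuous rules, with the supremum norm. Sion's theorem gives
\[
v:=\max_F\inf_{\phi\in\mathcal C}U(F,\phi)=\inf_{\phi\in\mathcal C}\max_FU(F,\phi).
\]
Let $F^*$ attain the maximum on the left, and let $\phi_n\in\mathcal C$ approach the infimum on the right. Up to a constant, $U(F^*,\phi)$ is the integral of $\phi$ against a finite signed measure. Every Borel rule is an $L^1$ limit of continuous rules under the total variation of that measure. Hence $U(F^*,\phi)\ge v$ for every Borel rule. \qed

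\medskip
The same continuity argument shows that $W(\sigma,F,\phi_n)$ is separately continuous in $\sigma$ and $F$. It is affine in each, and both strategy sets are compact. Sion's theorem thus gives the equilibrium of the speakers' game used in Section \ref{sec:best}.

\subsection{Proof of Lemma \ref{lem:tame}}

A \emph{forward average} of a sequence $(\xi_n)$ is a sequence whose $n$th term is a finite convex combination of $\xi_n,\xi_{n+1},\dots$. At every point where a sequence of functions converges, each forward average converges to the same limit. We need a version of Koml\'os's lemma with a parameter. The proof is the usual Hilbert space argument, as in Beiglb\"ock, Schachermayer and Veliyev (2012).

\begin{lemma}\label{lem:komlos}
Let $\xi_n:Y\to[0,1]$ be Borel, and let $\zeta\mapsto\rho_\zeta$ be a Borel probability kernel into $Y$. There are forward averages $(\xi_n^\zeta)$, with weights that are Borel in $\zeta$, such that $\xi_n^\zeta$ converges $\rho_\zeta$-almost everywhere for every $\zeta$.
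\end{lemma}

\begin{proof}
Enumerate the set $C_n$ of rational convex combinations of $\xi_n,\xi_{n+1},\dots$, and write $\|\cdot\|$ for the norm of $L^2(\rho_\zeta)$. The numbers $\alpha_n=\inf_{\xi\in C_n}\|\xi\|^2$ are Borel in $\zeta$ and increase to some $\alpha\le1$. Let $k_n$ be the least $k\ge n$ with $\alpha_k\ge\alpha-4^{-n}$. Let $\xi_n^\zeta$ be the first element of $C_{k_n}$ whose squared norm is at most $\alpha+4^{-n}$. These choices are Borel. Since $k_{n+1}\ge k_n$, the midpoint of $\xi_n^\zeta$ and $\xi_{n+1}^\zeta$ lies in $C_{k_n}$. The parallelogram law gives
\[
\|\xi_n^\zeta-\xi_{n+1}^\zeta\|^2\le4(\alpha+4^{-n})-4(\alpha-4^{-n})=8\cdot4^{-n}.
\]
The norms of the increments are summable, so the sequence converges almost everywhere.
\end{proof}

\noindent\emph{First averaging.} Take the continuous rules $\phi_n$ of Appendix \ref{app:value}, and put $u_{in}(t)=\max_mQ_i^{\phi_n}(m\mid t)$. Near-maximizers can be chosen in a Borel way from a countable dense set, so $\sup_FU(F,\phi_n)=\sum_iq_i\int u_{in}\de\lambda$. Thus
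\begin{equation}\label{eq:u}
Q_i^{\phi_n}(m\mid t)\le u_{in}(t)\quad\text{for all }m,t,\qquad\sum_iq_i\int u_{in}\de\lambda\to v.
\end{equation}
Both properties survive forward averaging of the triples $(\phi_n,u_{1n},u_{2n})$. Apply Lemma \ref{lem:komlos} four times, without a parameter. We may then assume that each $u_{in}$ converges $\lambda$-almost everywhere to some $u_i$, and that $\phi_n$ converges almost everywhere under both $\Gamma(\de a)P(\de b,\de s)$ and $\Gamma(\de b)P(\de a,\de s)$. In particular, $\sum_iq_i\int u_i\de\lambda=v$. By Fubini's theorem, there is a $\Gamma$-null Borel set $N_0$ such that
\begin{equation}\label{eq:N0}
\phi_n(m,\cdot,\cdot)\text{ and }\phi_n(\cdot,m,\cdot)\text{ converge $P$-almost everywhere, for every }m\notin N_0.
\end{equation}

\noindent\emph{Second averaging.} Let $\Gamma^{x,y}$ be the $\theta$-marginal of $P^{x,y}$. Apply Lemma \ref{lem:komlos} to $(\phi_n)$, with parameter $(x,x',y)$ and measure $\Gamma^{x,y}(\de a)P^{x',y}(\de b,\de s)$. Call the resulting averages $\phi_n^{x,x',y}$. Define the Borel set
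\[
N_1=\bigl\{(a,x',y):\ \phi_n^{f(a),x',y}(a,\cdot,\cdot)\text{ diverges on a set of positive $P^{x',y}$-measure}\bigr\}.
\]
Fix $x'$. If $(x,y)$ is proper, Fubini's theorem gives $(a,x',y)\notin N_1$ for $\Gamma^{x,y}$-almost every $a$. Since $P$ is a mixture of the proper conditional laws, for every $x'$,
\begin{equation}\label{eq:N1}
\{(a,s):(a,x',g(s))\in N_1\}\text{ is null under $P$ and under every proper }P^{x,y}.
\end{equation}
Define a Borel rule by the first applicable line of
\[
\phi^*(a,b,s)=\begin{cases}
0&\text{if }a\in N_0,\\
1&\text{if }b\in N_0,\\
0&\text{if }(a,f(b),g(s))\in N_1,\\
\limsup_n\phi_n^{f(a),f(b),g(s)}(a,b,s)&\text{otherwise.}
\end{cases}
\]

\noindent\emph{Verification.} Fix $t$ such that both $u_{in}(t)$ converge, $P_t(N_0\times S)=0$, and \eqref{eq:tame} holds with some proper $(x,y)$. Almost every $t$ qualifies. We show that $Q_i^{\phi^*}(m\mid t)\le u_i(t)$ for \emph{every} report $m$. A report in $N_0$ earns zero for either speaker, so consider reports outside $N_0$.

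Suppose quack 1 reports $a\notin N_0$. Put $\chi_n=\phi_n^{f(a),x,y}(a,\cdot,\cdot)$. Its weights do not depend on $(b,s)$, so \eqref{eq:u} gives $\limsup_n\int\chi_n\de P_t\le u_1(t)$. We claim that
\[
\phi^*(a,b,s)\le\liminf_n\chi_n(b,s)
\]
almost everywhere on $\{b\notin N_0\}$, under both $P$ and $P^{x,y}$. Under $P$, all forward averages have a common limit by \eqref{eq:N0}, and $\phi^*$ equals that limit or zero. Under $P^{x,y}$, we have $f(b)=x$ and $g(s)=y$. Then either $(a,x,y)\in N_1$ and $\phi^*=0$, or $\chi_n$ converges almost everywhere to $\phi^*$. This proves the claim. By \eqref{eq:tame}, the inequality holds $P_t$-almost everywhere, and Fatou's lemma gives $Q_1^{\phi^*}(a\mid t)\le u_1(t)$.

Suppose quack 2 reports $b\notin N_0$. Put $\chi_n=\phi_n^{x,f(b),y}(\cdot,b,\cdot)$, so that $\limsup_n\int(1-\chi_n)\de P_t\le u_2(t)$. By \eqref{eq:N1}, the last line in the definition of $\phi^*$ applies almost everywhere on $\{a\notin N_0\}$, under both $P$ and $P^{x,y}$. There $\phi^*(a,b,s)=\limsup_n\chi_n(a,s)$ almost everywhere: under $P$ by \eqref{eq:N0}, and under $P^{x,y}$ because $f(a)=x$ and $g(s)=y$. Fatou's lemma, applied to $1-\chi_n$, gives $Q_2^{\phi^*}(b\mid t)\le u_2(t)$.

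Integrating, $U(F,\phi^*)\le\sum_iq_i\int u_i\de\lambda=v$ for every $F$. \qed

\subsection{Proof of Proposition \ref{pr:finite}}

Choose a continuous rule $\phi_n$ with $\sup_FU(F,\phi_n)\le v+\eta/2$. By uniform continuity, there are a finite set $M\subset\Theta$ and a Borel map $r:\Theta\to M$, fixing $M$, such that applying $r$ to either report changes $\phi_n$ by at most $\eta/2$. Restrict all reports to $M$, and let $V(\sigma,\phi)=\max_FW(\sigma,F,\phi)$. If both experts report $r(\theta)$ and the judge uses $\phi_n$, then $V\le v+\eta$.

Let $h(s\mid\theta,t)$ be the density of $s$, relative to $\nu$. Strategies are now finite vectors of elements of $L^\infty(\Gamma)$, $L^\infty(\lambda)$ and $L^\infty(\nu)$. The strategy sets are compact and metrizable in the weak-star topology, and $W$ is continuous in each argument. If $\phi^k\to\phi$, then $\int\phi^k(a,b,s)h(s\mid\theta,t)\nu(\de s)$ converges boundedly for each $(\theta,t)$, hence in $L^1(\pi)$. So, for fixed $F$, the function $W$ is jointly continuous in $(\sigma,\phi)$. It follows that $V$ is lower semicontinuous. It attains a minimum $V^*\le v+\eta$ at some $(\sigma^*,\phi^*)$.

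Write $w(F)=W(\sigma^*,F,\phi^*)$, so that $w\le V^*$, and put
\[
D(\sigma,\phi,F)=W(\sigma,F,\phi^*)+W(\sigma^*,F,\phi)-2w(F).
\]
Fix $\tau\in(0,1)$. At the team strategy $(1-\tau)(\sigma^*,\phi^*)+\tau(\sigma,\phi)$, the error probability differs from $w+\tau D$ by at most $2\tau^2$. Hence $\max_F(w+\tau D)\ge V^*-2\tau^2$ for all $(\sigma,\phi)$. The function $w+\tau D$ is affine in the pair $(\sigma,\phi)$ and in $F$. Sion's theorem gives a single $F_\tau$ with
\[
w(F_\tau)+\tau D(\sigma,\phi,F_\tau)\ge V^*-2\tau^2\qquad\text{for all }(\sigma,\phi).
\]
Taking $(\sigma,\phi)=(\sigma^*,\phi^*)$ yields $w(F_\tau)\ge V^*-2\tau^2$. Using $w\le V^*$ yields $D(\cdot,\cdot,F_\tau)\ge-2\tau$.

Let $\hat F$ be a limit point of $F_\tau$ as $\tau\downarrow0$. Then $w(\hat F)=V^*$, so $\hat F$ is a best response. Also $D(\cdot,\cdot,\hat F)\ge0$. Setting $\phi=\phi^*$ in this inequality shows that $\sigma^*$ is a best response, and setting $\sigma=\sigma^*$ shows the same for $\phi^*$. Finally, let the judge treat any report $m\in\Theta$ as $r(m)$. This gives an equilibrium of the unrestricted game, with error probability $V^*$. \qed

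\section{Proof of Theorem \ref{thm:sharp}}

We first show how to encode a system of linear inequalities in a truth-telling game. We then apply the encoding to one system for each part of the theorem.

\subsection{Encoding}

Let $X=\Z_3^{\N}$, with coordinatewise addition and the uniform product measure $\mu$. A \emph{system} specifies, for each $k\ge1$:
\begin{itemize}
\item a Borel map $c_k$ from $X$ into a standard Borel space $D_k$;
\item a threshold $r_k\in(0,1]$;
\item a law $\nu_k$ for a random element $(d,\mathbf y)$ of $D_k\times X^3$, where $\mathbf y=(y^0,y^1,y^2)$.
\end{itemize}
For $\psi:X^2\to[0,1]$, define
\[
L_k\psi(x,\mathbf y)=\begin{cases}
\frac13\sum_i\psi(x,y^i)&\text{if $k$ is odd},\\[2pt]
\frac13\sum_i\bigl(1-\psi(y^i,x)\bigr)&\text{if $k$ is even}.
\end{cases}
\]
We say that $\psi$ \emph{solves} the system if, for every $k$, we have $\mathbf E[L_k\psi(x,\mathbf y)]\le r_k$ under every joint law with $x\sim\mu$, $(d,\mathbf y)\sim\nu_k$ and $c_k(x)=d$ almost surely.

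The system is \emph{approximately solvable} if there are Borel functions $\psi^N:X^2\to[0,1]$ and numbers $\delta_{kN}\in[0,1]$, with $\delta_{kN}\to0$ as $N\to\infty$ for each $k$, such that for $\nu_k$-almost every $(d,\mathbf y)$,
\[
L_k\psi^N(x,\mathbf y)\le r_k+\delta_{kN}\qquad\text{for all $x$ with }c_k(x)=d.
\]

\begin{lemma}\label{lem:encode}
Let $q_1=q_2=1/2$. For every approximately solvable system, there is a nested information structure with the following property. If the judge has a Borel optimal rule, the system has a Borel solution. If she has a universally measurable optimal rule, it has a universally measurable solution. When every $D_k$ is countable, so is $S$.
\end{lemma}

\begin{proof}
\emph{Signals.} Let $j_k\in\{0,1\}$ be the parity of $k$. Let $D=\{(k,d):k\ge1,\ d\in D_k\}$, and call its elements \emph{decoys}. Put
\[
\Theta=(\{0,1\}\times X)\sqcup D,\qquad S=\{\circ,*\}\sqcup D.
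\]
We call $(j,x)$ an \emph{ordinary} type on side $j$. The judge's signal depends only on $\theta$, which makes the structure nested.
\begin{itemize}
\item If $\theta=(j,x)$, then $s=\circ$ with probability $1/2$. If $k$ is the $\ell$th positive integer of parity $j$, then $s=(k,c_k(x))$ with probability $2^{-\ell-1}$.
\item If $\theta=(k,d)$ is a decoy, then $s=\theta$ with probability $\kappa_k:=1/2-r_k/4$, and $s=*$ otherwise.
\end{itemize}
For each $k$, the quack receives each of two kinds of signal with probability $2^{-k-1}$. Every signal $t$ has an associated decoy $e(t)$, and $\theta=e(t)$ with conditional probability $\beta(t)$.
\begin{itemize}
\item First kind: $t=(k,x)$ with $x\sim\mu$. Here $e(t)=(k,c_k(x))$ and $\beta(t)=4/(4+r_k)$. With the remaining probability, $\theta=(j_k,x)$.
\item Second kind: $t=(k,d,\mathbf y)$ with $(d,\mathbf y)\sim\nu_k$. Here $e(t)=(k,d)$ and $\beta(t)=2/3$. With probability $1/9$ for each $i$, $\theta=(1-j_k,y^i)$.
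\end{itemize}

\emph{The value is $v_0:=\frac12\int\beta\de\lambda$.} Suppose the quack reports $e(t)$. On the event $\theta=e(t)$ the two reports coincide, so he is selected with probability $1/2$ on average over the assignments. Hence $v\ge v_0$.

For the reverse inequality, consider the following rule, which treats the speakers symmetrically.
\begin{itemize}
\item Between a decoy and an ordinary report, select the ordinary report if and only if that type generates the observed $s$ with positive probability.
\item Between $(1,x)$ and $(0,y)$, select $(1,x)$ with probability $\psi^N(x,y)$ if $s=\circ$. Select the report on side $j_k$ if $s=(k,d)$.
\item In all other cases, toss a fair coin.
\end{itemize}
Any decoy report earns the quack $\beta(t)/2$. If $e(t)=(k,d)$, call an ordinary report \emph{matched} if it is $(j_k,x)$ with $c_k(x)=d$. When $\theta=e(t)$, a matched report wins with probability $\kappa_k$, and any other ordinary report loses. At a signal of the first kind, an ordinary report therefore earns at most $\beta\kappa_k+1-\beta=\beta/2$. At a signal of the second kind, an unmatched ordinary report earns at most $1/3=\beta/2$. A matched one earns
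\[
\tfrac23\kappa_k+\tfrac16L_k\psi^N(x,\mathbf y)\le\tfrac13+\tfrac16\delta_{kN}.
\]
So $v\le v_0+\sum_k2^{-k-1}\delta_{kN}$. Letting $N\to\infty$ gives $v=v_0$.

\emph{From an optimal rule to a solution.} Let $\phi$ be optimal. The priors are equal, so $1-\phi(b,a,s)$ is also optimal, and so is the average of the two rules. We may thus assume that $\phi(a,b,s)+\phi(b,a,s)=1$. Both quacks then face the same payoffs, and the report $e(t)$ earns at least $\beta(t)/2$ at every $t$.

By optimality, $e(t)$ earns exactly $\beta(t)/2$ at almost every $t$. At signals of the first kind, this means that it never beats the ordinary type. That type generates the signal $e=(k,c_k(x))$ with positive probability. Hence, for every $k$ and $\mu$-almost every $x$,
\begin{equation}\label{eq:forced}
\phi\bigl((j_k,x),e,e\bigr)=1,\qquad e=(k,c_k(x)).
\end{equation}

Set $\psi(x,y)=\phi((1,x),(0,y),\circ)$. Fix $k$ and a joint law of $(x,d,\mathbf y)$ as in the definition of a solution. At signals $(k,d,\mathbf y)$, let the quack draw $x$ from its conditional law and report $(j_k,x)$. At all other signals, let him report $e(t)$. Since $\phi$ is optimal, his mean payoff at the former signals is at most $1/3$. Since $x\sim\mu$, equation \eqref{eq:forced} shows that it is at least $\frac23\kappa_k+\frac16\mathbf E[L_k\psi]$. As $\frac23\kappa_k=\frac13-\frac16r_k$, we obtain $\mathbf E[L_k\psi]\le r_k$.
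\end{proof}

\subsection{Proof of Part (i)}

List the finite ternary words in order of length, starting with the empty word. Choose words $w_k$ of length $k-1$ so that both $w_{2\ell-1}$ and $w_{2\ell}$ extend the $\ell$th word. Let $e_k\in X$ be the $k$th unit vector. A \emph{$k$-line} is a triple $\{z,z+e_k,z+2e_k\}$ in which $z$ begins with $w_k$. A function $\Phi:X\to[0,1]$ is \emph{$k$-admissible} if its average on every $k$-line is at most $1/3$ when $k$ is odd, and at least $2/3$ when $k$ is even.

\begin{lemma}\label{lem:baire}
For every $N$, some function $\Phi_N$ of the first $N$ coordinates is $k$-admissible for all $k\le N$. No Borel function is $k$-admissible for all $k$.
\end{lemma}

\begin{proof}
We prove by induction that $\Phi_N$ can be chosen with values in $\{0,1\}$, and with either prescribed value at any one prescribed word of length $N$. This is trivial for $N=0$. For $N\ge1$, split the words into three copies of $\Z_3^{N-1}$ according to their last digit. Each $k$-line with $k<N$ lies in one copy, and the only $N$-line has one point in each copy. Use the induction hypothesis on the copy that contains the prescribed word. On each of the other two copies, use it to give $w_N$ the value $0$ if $N$ is odd, and $1$ if $N$ is even. The condition on the $N$-line then holds whatever its third value is.

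Now let $\Phi$ be Borel. Borel sets have the Baire property, so one of $\{\Phi\ge1/2\}$ and $\{\Phi<1/2\}$ is comeager in the cylinder of some word. Choose $w_k$ extending that word, with $k$ odd in the first case and even in the second. Adding $e_k$ is a homeomorphism of the cylinder of $w_k$. By Baire's theorem, some $k$-line lies entirely in the comeager set. The average of $\Phi$ on it is at least $1/2$ if $k$ is odd, and less than $1/2$ if $k$ is even. So $\Phi$ is not $k$-admissible.
\end{proof}

Define a system as follows. Let $c_k(x)\in\Z_3^{k-1}$ be the first $k-1$ coordinates of $x$, and let $r_k=1/3$. Under $\nu_k$, draw $y\sim\mu$ and set $y^i=y+ie_k$ and $d=w_k-c_k(y)$. If $c_k(x)=d$, the points $x+y^i$ form a $k$-line. So the functions $\psi^N(x,y)=\Phi_N(x+y)$ make the system approximately solvable, with $\delta_{kN}=\mathbf 1\{k>N\}$.

Suppose that $\psi$ is a Borel solution, and define the Borel function
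\[
\Phi(z)=\int\psi(z-y,y)\,\mu(\de y).
\]
Fix $k$ and any $z$ beginning with $w_k$. Take $x=z-y$, so that $x\sim\mu$ and $c_k(x)=d$. Since $\mu$ is invariant under translation and negation,
\[
\mathbf E[\psi(x,y^i)]=\mathbf E[\psi(y^i,x)]=\Phi(z+ie_k).
\]
The inequalities $\mathbf E[L_k\psi]\le1/3$ thus say that $\Phi$ is $k$-admissible for every $k$. This contradicts Lemma \ref{lem:baire}.

In the information structure given by Lemma \ref{lem:encode}, $S$ is countable and the judge has no Borel optimal rule. So there is no truthful equilibrium. An equilibrium of a mechanism with payoff $1-v$ would produce a Borel optimal rule by \eqref{eq:bound}, so there is none of those either. \qed

\subsection{Proof of Part (ii)}

We use two published results.
\begin{enumerate}[(a)]
\item (Mokobodzki; see Meyer, 1973.) Under the continuum hypothesis, there is a \emph{medial limit}. This is a positive linear functional $\Lambda$ on bounded sequences that extends the ordinary limit and has the following property. For every uniformly bounded sequence of Borel functions $\xi_n$, the function $\Lambda(\xi_n(\cdot))$ is universally measurable, and $\int\Lambda(\xi_n)\de\rho=\Lambda(\int\xi_n\de\rho)$ for every probability $\rho$.
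\item (Larson, 2009.) If ZFC is consistent, it remains so when one adds the statement that no finitely additive probability on all subsets of $\N$ both vanishes on singletons and is universally measurable as a function on $\{0,1\}^{\N}$.
\end{enumerate}
We also use the fact that integration against a Borel kernel preserves universal measurability and satisfies Fubini's theorem for bounded universally measurable functions (Bertsekas and Shreve, 1978, Section 7.7). In particular, Lemma \ref{lem:expert} holds for universally measurable rules. Such a rule agrees with a Borel rule almost everywhere under the observation laws generated by $F^*$, so $F^*$ still guarantees $v$. As before, a truthful equilibrium exists exactly when an optimal rule does.

\medskip\noindent\emph{Existence under the continuum hypothesis.} Put $\phi^*=\Lambda(\phi_n)$, with $\phi_n$ as in Lemma \ref{lem:value}. For every $F$,
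\[
U(F,\phi^*)=\Lambda\bigl(U(F,\phi_n)\bigr)\le\limsup_nU(F,\phi_n)\le v.
\]
So $\phi^*$ is optimal. The continuum hypothesis is consistent with ZFC, so ZFC does not refute the assertion.

\medskip\noindent\emph{Unprovability.} Define a system as follows.
\begin{itemize}
\item For odd $k$ and for $k=2$, let $D_k$ be a single point. Under $\nu_k$, the triples $(y^0_n,y^1_n,y^2_n)$, $n\in\N$, are independent uniform permutations of $\Z_3$. Set $r_k=1/3$ for odd $k$, and $r_2=2/3$.
\item For even $k\ge4$, let $c_k(x)=(x_n)_{n>k}$ and $r_k=1/k$. Under $\nu_k$, set $y^0=y^1=y^2=y\sim\mu$ and $d=c_k(y)$.
\end{itemize}
Let $\psi^N(x,y)$ be the fraction of the first $N$ coordinates on which $x$ and $y$ agree. In the first case, $L_k\psi^N=r_k$. In the second, $L_k\psi^N\le k/N$ whenever $c_k(x)=d$. So the system is approximately solvable. If the information structure of Lemma \ref{lem:encode} has a truthful equilibrium, the system has a universally measurable solution $\psi$.

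For $E\subset\N$, let $\rho_E$ be the law of $(x,y)$ under which the pairs $(x_n,y_n)$ are independent, uniform over equal pairs if $n\in E$, and uniform over unequal pairs otherwise. This law is symmetric, has marginals $\mu$, and is Borel in $E$. Hence $m(E)=\int\psi\de\rho_E$ is universally measurable, with values in $[0,1]$.

Let $E_0,E_1,E_2$ partition $\N$, with empty parts allowed. Draw $\mathbf y$ as under $\nu_1$, and set $x_n=y^i_n$ for $n\in E_i$. Then $(x,y^i)\sim\rho_{E_i}$. The inequality for $k=1$ gives $\sum_im(E_i)\le1$, and that for $k=2$ gives $\sum_im(E_i)\ge1$. So
\begin{equation}\label{eq:additive}
m(E_0)+m(E_1)+m(E_2)=1.
\end{equation}
If $E$ is cofinite and $(x,y)\sim\rho_E$, then $c_k(x)=c_k(y)$ for all large even $k$. So $1-m(E)\le1/k$ for all such $k$, and $m(E)=1$. By \eqref{eq:additive}, $m$ vanishes on finite sets, including the empty set. Comparing the partitions $(E_0,E_1,E_2)$ and $(E_0\cup E_1,\emptyset,E_2)$ shows that $m$ is finitely additive.

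The assertion therefore implies that there is a universally measurable, finitely additive probability on $\N$ that vanishes on singletons. By (b), ZFC does not prove it. \qed

\end{document}
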